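\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\GG}{\mathbf G}
\newcommand{\XX}{\mathbf X}
\newcommand{\YY}{\mathbf Y}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Nm}{\mathsf N}
\newcommand{\St}{\mathrm{St}}
\newcommand{\gb}[2]{\genfrac[]{0pt}{}{#1}{#2}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
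\DeclareMathOperator{\rank}{rank}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Invariant Factors of the Incidence Between Lines and Subspaces]
{The Invariant Factors of the Incidence Matrices of lines and subspaces in $\PG(n-1,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit formula for the Smith normal form of the incidence matrix of lines and projective $(r-1)$-dimensional subspaces of $\PG(n-1,p)$, valid for all $n$, all $r$ and every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an $n$-dimensional vector space over $\Ff_q$, where $q$ is a power of the prime $p$, and let $\Ll_r$ be the set of its $r$-dimensional subspaces. Thus $\Ll_1$ and $\Ll_2$ are the points and the lines of $\PG(n-1,q)$. For $s\le r$ let $A_{r,s}$ be the $(0,1)$-matrix of the inclusion relation between $\Ll_s$ and $\Ll_r$. Our subject is the Smith normal form of $A_{r,s}$.

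Away from $p$ this matrix is well understood. Kantor \cite{kan} found its rational rank, Frumkin and Yakir \cite{fy} its rank modulo the primes other than $p$, and Chandler \cite{ch} the $p'$-part of its Smith normal form. At the prime $p$ the known results concern points. Hamada \cite{ham} computed the $p$-rank of $A_{r,1}$. The Smith normal form of $A_{r,1}$ was obtained by Sin \cite{sinp} for $q=p$, and by Chandler, Sin and Xiang \cite{csx} for all $q$. The case $s\ge2$ is left open in \cite{csx}; see also the survey \cite{sur}. The closest later work is that of Brouwer, Ducey and Sin \cite{bds} and of Ducey and Sin \cite{ds} on the graphs of skew and of intersecting lines. There a quadratic matrix equation reduces the problem to one about points.

In this paper we extend the main theorem of \cite{csx} from points to lines over prime fields. We determine all invariant factors of $A_{r,2}$ for $q=p$, with no restriction on $n$, $r$ or $p$. By duality the same is achieved for $A_{n-2,s}$, so the Smith normal forms of all inclusion matrices are now known for projective spaces of dimension at most five over prime fields. We do not solve the general problem. Lines over non-prime fields, and the range $3\le s<r\le n-3$, are not covered.

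We regard a function on lines as a $\GL(2,p)$-invariant function on $V\times V$. As in \cite{csx}, we use Teichm\"uller monomials and Stickelberger's theorem. The new difficulty is that $p$ divides $|\GL(2,p)|$, so that taking invariants is not exact. We separate the truncated polynomial ring on $V\times V$ into a projective part and a semisimple part. The same dichotomy appears in the work of Raedschelders, \v Spenko and Van den Bergh \cite{rsv} on the Frobenius morphism of the Grassmannian of lines. On the semisimple part, the obstruction to lifting an invariant turns out to be an action of the Lie superalgebra $\mathfrak{gl}(2|1)$. This produces terms in the answer which have no counterpart for points.

In Section 2 we introduce the lattices and operators used throughout. Section 3 contains the statement of the main theorem. In Section 4 we split the module of functions on $V\times V$ into three summands. One of them is trivial, the second is treated in Section 5, and the third in Sections 6 and 7. In Section 8 we remove the contribution of dependent pairs of vectors and finish the proof.

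\section{Monomial Lattices}

From now on $q=p$. Put $k=\Ff_p$ and $R=\Zz_p$. Let $\ord$ be the $p$-adic valuation; the valuation of a function is the least valuation of its values. We write $a_+=\max\{a,0\}$, $\gb mi$ for the Gaussian coefficient, and $1_Y$ for the characteristic function of $Y$. The \emph{level} of a homogeneous polynomial is its degree divided by $p-1$.

Let $X=k^m$ and let $T$ be the Teichm\"uller character. The monomials $T(x^{\mathbf a})$, $0\le a_i\le p-1$, form a basis of $R^X$. For $e\in\frac1{p-1}\Zz$ let $\cF_e(X)$ be the $R$-span of the functions $p^{(l-e)_+}T(x^{\mathbf a})$, where $l$ is the level of $x^{\mathbf a}$ and $l-e\in\Zz$. Let $\hat f(\xi)=\sum_xf(x)\zeta^{\xi(x)}$ be the Fourier transform, where $\zeta$ is a primitive $p^{\rm th}$ root of unity.

\begin{Lemma}\label{fourier}
$\cF_e(X)$ is the set of $f\in R^X$ such that $\ord\hat f\ge m-e$ and $f(tx)=T(t)^{(p-1)e}f(x)$ for all $t\in k^*$. In particular it does not depend on the coordinates, and it contains $1_Y$ if $\codim Y=e$.
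\end{Lemma}

\begin{proof}
In one variable, the transforms of $1$ and $T^{p-1}$ are $p1_0$ and $p1_0-1$. For $0<a<p-1$ the transform of $T^a$ is $T^{p-1-a}$ times a Gauss sum, whose valuation is $1-a/(p-1)$ by Stickelberger's theorem. Hence a monomial of level $l$ is sent to a scalar of valuation $m-l$ times a member of a basis of $R[\zeta]^{X^*}$. The lemma follows.
\end{proof}

Choosing suitable coordinates, we see that pullback along a linear map preserves $\cF_e$, that $\cF_e\cF_{e'}\subseteq\cF_{e+e'}$, and that summation over one coordinate maps $\cF_e$ into $\cF_{e-1}$.

It is convenient to consider all $e$ together. Let
$$\cR=R[u,v]/(uv-p),\qquad \mm=(u,v),$$
graded so that $u$ and $v$ have levels $1$ and $-1$. (This ring is familiar from Tate and Oort \cite{to}.) Its associated graded ring at $\mm$ is $k[u,v]$. Let $u$ act on $\cF(X)=\bigoplus_e\cF_e(X)$ by the inclusion $\cF_e\to\cF_{e+1}$, and let $v:\cF_e\to\cF_{e-1}$ be multiplication by $p$. Then $\cF(X)$ is a free graded $\cR$-module with the monomials as a basis, and $\cF(X)/\mm\cF(X)=k[x_1,\dots,x_m]/(x_i^p)$. The image of $f\in\cF_e(X)$ in this ring is its \emph{symbol}. It is the part of level $e$ of the reduced polynomial representing $f$ modulo $p$. Symbols commute with products and pullbacks. Summation over $x_i$ induces minus the coefficient of $x_i^{p-1}$.

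Now take $X=V\times V$, with elements $(x,y)$, and put
$$G=\GL(2,p),\qquad M=R^{V\times V},\qquad \cM(V)=\cF(V\times V).$$
Let $\GG$ be the group scheme $\GL_2$ over $k$, with natural module $E$. Put $\delta=\det^{p-1}$. The ring of symbols is the $\GG$-module $\bar S(V)=(\bar SE)^{\otimes n}$, where $\bar SE=k[x,y]/(x^p,y^p)$.

For a subspace $Y$ of $V$ let $e_Y=1_{Y\times Y}$. For $h\in\Zz$ define
$$\Gamma_h=\Gamma_h(V)=\sum_YR\,p^{2(\codim Y-h)_+}e_Y\ \subseteq\ \cM_{2h}(V)^G.$$
Then $\Gamma_h\subseteq\Gamma_{h+1}$, $p^2\Gamma_{h+1}\subseteq\Gamma_h$ and $\Gamma_h\Gamma_{h'}\subseteq\Gamma_{h+h'}$. Pullback preserves $\Gamma_h$. Summation over $V'\times V'$ maps $\Gamma_h(V\oplus V')$ into $\Gamma_{h-\dim V'}(V)$, because it sends $e_Y$ to $p^{2\dim(Y\cap V')}e_{Y'}$, where $Y'$ is the projection of $Y$ to $V$. The group $\GG$ acts by $\delta^h$ on the symbol of an element of $\Gamma_h$.

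An integral operator $\cM(V')\to\cM(V)$ whose kernel function lies in $\Gamma_{h+\dim V'}(V\oplus V')$ will be called \emph{admissible of level $2h$}. These operators are a graded form of the calculus of linear relations in \cite{kn}. They are $\cR G$-linear, are closed under composition, include the identity, and map $\Gamma_{h'}(V')$ into $\Gamma_{h+h'}(V)$. The symbol of such an operator is a $\GG$-map $\bar S(V')\otimes\delta^h\to\bar S(V)$. The admissible endomorphisms of level $0$ form a finite $R$-algebra. So if one of them has an idempotent symbol, a limit of its powers is an admissible idempotent with the same symbol.

For $Y\ne0$ let $g_Y$ be the sum of the characteristic functions of the $p+1$ subspaces $Y\otimes L$ of $V\otimes k^2$, where $\dim L=1$. Its value is $p+1$ at the origin, $1$ at the other dependent pairs in $Y\times Y$, and $0$ elsewhere.

\begin{Lemma}\label{small}
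\begin{enumerate}
\item If $1\le s<m=\dim Y$, then
\begin{equation}\label{id}
\sum_{Y'\subset Y,\ \dim Y'=s}e_{Y'}=\gb{m-2}{s-2}e_Y+p^{s-1}\gb{m-2}{s-1}g_Y+p^{2s}\gb{m-2}{s}e_0 .
\end{equation}
\item The function $g=g_{k^3}$ lies in $\cM_3(k^3)$ and in $\Gamma_2(k^3)$, and $pg\in\Gamma_1(k^3)$.
\item $\cM_2(k^2)^G=\Gamma_1(k^2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
At a pair of rank $i$ in $Y\times Y$ the left side of \eqref{id} equals $\gb{m-i}{s-i}$, so (1) follows from the $q$-Pascal rule. In (2), $g$ is a sum of characteristic functions of subspaces of codimension $3$, and we apply \eqref{id} with $s=1,2$. For (3), an invariant integral function on $k^2\times k^2$ is $f=\sum a_Ye_Y$ with unique $a_Y\in R$. Its transform is $\sum a_Yp^{2\dim Y}e_{Y^\perp}$, which is divisible by $p^2$ if and only if $a_0$ is.
\end{proof}

\section{The Main Theorem}

The matrix $A_{n-1,2}$ is dual to $A_{n-2,1}$ and is covered by \cite{csx}. We therefore assume
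$$2\le r\le n-2,\qquad c=n-r .$$
The part of the answer prime to $p$ is known (\cite{ch}; see \cite[\S3.4]{sur}).

\begin{Theorem}[Chandler]
Over the $l$-adic integers, for any prime $l\ne p$, the matrix $A_{r,2}$ has a diagonal form with entries $\gb{r-i}{2-i}$ of multiplicity $\gb ni-\gb n{i-1}$, for $i=0,1,2$.
\end{Theorem}

For the $p$-part we need some notation. Let $d_i$ be the coefficient of $x^i$ in $(1+x+\dots+x^{p-1})^n$, and let $b_j=d_{j(p-1)}$. For $\lambda=(\lambda_1,\lambda_2)$ with $\lambda_1\ge\lambda_2$ put $|\lambda|=\lambda_1+\lambda_2$ and
\begin{equation}\label{mu}
\mu_\lambda=\sum_{\substack{i+j=|\lambda|\\ i\notin[\lambda_2,\lambda_1]}}
\big(d_{pi-\lambda_2+1}\,d_{pj-\lambda_1-1}-d_{pi-\lambda_2}\,d_{pj-\lambda_1}\big).
\end{equation}

Suppose that $p$ is odd. For a series $F(x,y)$ and an integer $\ell$ put
$$\langle F\rangle_\ell=\sum_{i\in\Zz}\ \text{coefficient of }x^{\ell(p-1)+ip}y^{\ell(p-1)-ip}\text{ in }(1-y/x)F .$$
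Let $\kappa=(1-x^{p-1})(1-y^{p-1})$. Write $\overline m=m$ if $m<p$, and $\overline m=m-p+1$ otherwise. Define $B_j(x,y)$ by requiring that $B_j+b_j(xy)^{j(p-1)}$ be the coefficient of $w^{j(p-1)}$ in
$$\Big(\sum_{a,a'=0}^{p-1}x^ay^{a'}w^{\overline{a+a'}}\Big)^n .$$
Set
$$\tau_\ell=\sum_j\langle B_j/\kappa\rangle_\ell,\qquad
\nu_\ell=\sum_{j\equiv\ell\ (\mathrm{mod}\ p)}\langle B_j/\kappa^2\rangle_{\ell-1},$$
where the quotients are expanded as power series in $x$ and $y$, and
$$\epsilon=\begin{cases}
\nu_c-\langle B_c/\kappa^2\rangle_{c-1},&\text{if }p\ge5,\\[2pt]
\nu_c+b_c-\binom nc^2+\binom n{c-1}\binom n{c+1},&\text{if }p=3.
\end{cases}$$
For $p=2$ set $\tau_\ell=\nu_\ell=\epsilon=0$. Finally, for all $p$, let
$$\gamma_j=r-1+(j+1-c)_+,\qquad
\beta_j=\begin{cases}0,&\text{if }j\le c,\\ 2(j-c)+1,&\text{if }j>c.\end{cases}$$

\begin{Theorem}\label{main}
Let $m_\alpha$ be the multiplicity of $p^\alpha$ as a $p$-adic invariant factor of the incidence matrix $A_{r,2}$ of $\PG(n-1,p)$. Then
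\begin{align*}
\sum_\alpha m_\alpha z^\alpha={}&\sum_{0\le\lambda_2\le\lambda_1\le n}\mu_\lambda\,z^{(\lambda_1-c)_++(\lambda_2-c)_+}
+\sum_{j=0}^{n-1}b_j\big(z^{\beta_j}-z^{\gamma_j}\big)+P_\cT(z),
\end{align*}
where
$$P_\cT(z)=\sum_{\ell=0}^n\Big(2\nu_\ell\,z^{(2\ell-2c)_+}+(\tau_\ell-\nu_\ell-\nu_{\ell+1})\,z^{(2\ell+1-2c)_+}\Big)+\epsilon\,(z-1).$$
\end{Theorem}

\begin{Remark}
(1) For $q=p$ the theorem of \cite{csx} says that the corresponding polynomial for $A_{r,1}$ is $\sum_{j<n}b_jz^{(j-c)_+}$. The first sum above is its direct analogue, with the integer $j$ replaced by a partition with two parts. The constant term $m_0$ is the $p$-rank of $A_{r,2}$.

(2) The formula gives the following values.
$$\begin{array}{ccc|cccccc}
p&n&r&m_0&m_1&m_2&m_3&m_4&m_5\\\hline
2&5&3&76&29&40&10\\
2&6&3&421&125&90&15\\
2&6&4&147&99&196&104&90&15\\
3&5&3&551&214&400&45\\
3&6&3&7356&1996&1569&90\\
3&6&4&1912&1660&4069&1711&1569&90
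\end{array}$$
When $r=n-2$ the matrix is square, and the eigenvalues of its Gram matrix give $\ord\det A_{r,2}=(r-2)\big(\gb n2-\frac12\gb n1-\frac12\big)$. In the four square cases this is $139$, $1238$, $1149$ and $21657$, in agreement with $\sum\alpha m_\alpha$.
\end{Remark}

If a sublattice of finite index in an $R$-lattice has invariant factors $p^{\alpha_i}$, we call $\sum_iz^{\alpha_i}$ its \emph{exponent polynomial}. Sections 4--7 compute the exponent polynomial of $\Gamma_c$ in $M^G$. In Section 8 we identify the row lattice of $A_{r,2}$ with the kernel of a simple map on $\Gamma_c$.

\section{Tilting Modules and a Decomposition}

We first recall some facts about $\GG$-modules \cite{don,jan}. We write $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$ for the simple, Weyl, induced and indecomposable tilting modules, $\chi(\lambda)$ for the Weyl character, and $X^{(1)}$ for the Frobenius twist. Tilting modules, and also modules with a Weyl filtration, are closed under tensor products and direct summands. The map $kS_N\to\End_\GG(E^{\otimes N})$ is onto \cite{dcp}. If $\lambda_1-\lambda_2\le p-1$ then $L(\lambda)=\Delta(\lambda)=T(\lambda)$. The homogeneous parts of $\bar SE$ are the modules $L(a,0)$ and $L(p-1,a)$ with $0\le a\le p-1$, so $\bar S(V)$ is tilting.

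Let $\St=L(p-1,0)$. A tilting module is \emph{negligible} if it is a sum of modules $T(\lambda)$ with $\lambda_1-\lambda_2\ge p-1$. Equivalently, it is a direct summand of the tensor product of $\St$ with a tilting module. Negligible modules are projective over $kG$. Let $\cV$ be the category of tilting modules modulo the maps that factor through negligible modules. It is a semisimple tensor category, whose simple objects are the $L(\lambda)$ with $\lambda_1-\lambda_2\le p-2$ (see \cite{gm}). Negligible characters are divisible by $\chi(p-1,0)$. Hence the multiplicity of $\delta^\ell$ in an object of $\cV$ with character $F$ is $\langle F\rangle_\ell$.

Let $\mathcal E$ be the class of $\GG$-modules $X$ for which $\St\otimes X$ has a Weyl filtration.

\begin{Lemma}\label{ext}
The class $\mathcal E$ is closed under extensions and tensor products. It contains $\Delta(\lambda)$, $\Delta(\lambda)^{(1)}$, and every module whose weights $(a,a')$ all satisfy $|a-a'|<p^2$. If $X\in\mathcal E$ and $P$ is negligible, then $\Ext^i_\GG(X,P)=0$ for $i>0$.
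\end{Lemma}

\begin{proof}
Closure under tensor products holds because $\St$ is a summand of $\St\otimes\St^*\otimes\St$. The module $\St\otimes\Delta(\lambda)^{(1)}$ is a Weyl module \cite[II.3.19]{jan}. By Steinberg's tensor product theorem, a simple module with weights in the stated range has the form $\Delta(\lambda)\otimes\Delta(\lambda')^{(1)}$. The last assertion follows from $\Ext^i_\GG(X,\St\otimes P')=\Ext^i_\GG(\St^*\otimes X,P')$.
\end{proof}

\begin{Lemma}\label{lift}
Every $\GG$-map $\bar S(V')\otimes\delta^h\to\bar S(V)$ that factors through a negligible module is the symbol of an admissible operator of level $2h$.
\end{Lemma}

\begin{proof}
The coefficient of the top monomial gives a perfect pairing on $\bar S(V')$, so we may assume $V'=0$. We may also assume that the map is $\delta^h\to P\to\bigotimes_i\bar S^{a_i}E$, where $P$ is negligible and $\sum a_i=N=2h(p-1)$.

On $k^{2p-2}$ consider $\sum_\phi(-1)^{|\phi|}e_{\ker\phi}\in\Gamma_1$, where $\phi$ runs over the linear forms with coefficients $0$ and $1$, and $|\phi|$ is the number of ones. Its symbol $\sum(-1)^{|\phi|}(\phi(x)\phi(y))^{p-1}$ is a nonzero multilinear element $\omega\in E^{\otimes(2p-2)}$. Take products, permute coordinates, and pull back along the map $k^n\to k^N$ that repeats the $i^{\rm th}$ coordinate $a_i$ times. We find that the symbols of $\Gamma_h(V)$ include $\pi\big(\End_\GG(E^{\otimes N})\,\omega^{\otimes h}\big)$, where $\pi:E^{\otimes N}\to\bigotimes\bar S^{a_i}E$ is multiplication.

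Since $2p-2<p^2$, both $E^{\otimes N}/k\omega^{\otimes h}$ and $(\ker\pi)^*$ lie in $\mathcal E$. By Lemma~\ref{ext}, the map $\delta^h=k\omega^{\otimes h}\to P$ extends to $E^{\otimes N}$, and the map from $P$ lifts through $\pi$. The composite is the endomorphism of $E^{\otimes N}$ that we need.
\end{proof}

Let $\cM$ be the part of $\cM(V)$ of integral level, and put $(\rho f)(x)=f(x,0)$, so that $\rho e_Y=1_Y$. Every form of degree $p-1$ is a combination of $(p-1)^{\rm th}$ powers of linear forms. So for each reduced monomial $x^{\mathbf a}$ on $V$ of integral level $j$ we may choose an $R$-combination $o_{\mathbf a}$ of the $e_Y$ with $\codim Y=j$, such that $\rho o_{\mathbf a}$ has symbol $x^{\mathbf a}$. There are $b_j$ such monomials.

\begin{Proposition}\label{split}
There is a decomposition $\cM=\cO\oplus\cP\oplus\cT$, given by admissible idempotents, with the following properties.
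\begin{enumerate}
\item The elements $o_{\mathbf a}\in\cM_{2j}$ form an $\cR$-basis of $\cO$.
\item $\bar P=\cP/\mm\cP$ is negligible, and $\bar T=\cT/\mm\cT$ is a sum of simple objects of $\cV$. If $p=2$ then $\cT=0$.
\item If $|e|$ is large, then $\cP_e$ and $\cT_e$ are projective $RG$-modules.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write $(f,f')$ for the sum of the values of $ff'$. We have $(e_Y,e_{Y'})\equiv(1_Y,1_{Y'})$ modulo $p$. Let $\mathbf a^*=(p-1-a_i)_i$. For $\mathbf a$ and $\mathbf a'$ of equal level, it follows that $(-1)^n(o_{\mathbf a'},o_{\mathbf a^*})$ is congruent to $1$ if $\mathbf a=\mathbf a'$, and to $0$ otherwise. So the symbol of the admissible operator $f\mapsto(-1)^n\sum_{\mathbf a}(f,o_{\mathbf a^*})o_{\mathbf a}$ is a projection onto the span of the symbols of the $o_{\mathbf a}$, and these symbols are independent. A limit of powers of this operator projects onto $\cO$, by Nakayama's lemma. The reduction of the complement is a tilting module. We split off its negligible part by Lemma~\ref{lift} and a second passage to the limit. For $p=2$ the non-negligible part of $\bar S(V)$ has dimension $2^n=\sum b_j$, so $\cT=0$.

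For $e\gg0$, $\cM_e/p\cM_e$ is the permutation module on $(V\times V)/k^*$. For $e\ll0$ it is, by Lemma~\ref{fourier}, the permutation module on $(V\times V)^*/k^*$. A Sylow $p$-subgroup $U$ of $G$ has order $p$, and it has $1+\gb n1=\sum b_j$ fixed points on either set. Thus $\cO$ accounts for all the non-free summands over $kU$, and (3) follows.
\end{proof}

Both $M^G$ and $\Gamma_c$ split according to this decomposition. Since $o_{\mathbf a}\in\Gamma_j$, we have $\Gamma_c\cap\cO=\cO_{2c}$. The exponent polynomial of this part is
\begin{equation}\label{Opart}
\sum_{j=0}^nb_jz^{2(j-c)_+}.
\end{equation}

\section{The Negligible Summand}

Let $X_\lambda=\Delta(\lambda)^{(1)}\otimes\nabla(\lambda)^*$. Bendel, Nakano and Pillen \cite[Theorem 2.6]{bnp} proved the inequality
\begin{equation}\label{bnp}
\dim\bar P^G\le\sum_\lambda\dim\Hom_\GG(X_\lambda,\bar P).
\end{equation}
They state it for simple groups. The proof uses only Lang's theorem and the good filtration of the coordinate ring, and applies to $\GL_2$ without change.

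\begin{Lemma}\label{count}
$\dim\Hom_\GG(X_\lambda,\bar P)=\mu_\lambda$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{ext} the dimension is the inner product of the characters, the Weyl characters being orthonormal. The inner product of a character $F$ with $\chi(s,t)$ is the coefficient $F_{s,t}$ of $x^sy^t$ in $(1-y/x)F$. By Brauer's formula, $X_\lambda$ has character $\sum\chi(pi-\lambda_2,pj-\lambda_1)$, summed over $i+j=|\lambda|$ with $\lambda_2\le i\le\lambda_1$.

For negligible $F$, the sum of $F_{pi-\lambda_2,pj-\lambda_1}$ over all integers $i$ is zero. So the dimension is minus the sum over $i\notin[\lambda_2,\lambda_1]$. In these terms $|s-t+1|\ge p$, and simple objects of $\cV$ contribute nothing. We may therefore replace $\bar P$ by $\bar S(V)$, for which $F_{s,t}=d_sd_t-d_{s+1}d_{t-1}$. This gives \eqref{mu}.
\end{proof}

For a function $f$, let $f_{ij}$ denote the part of its monomial expansion of level $i$ in $x$ and level $j$ in $y$. If $f\in\Gamma_h$ then $\ord f_{ij}\ge i-h$, because $e_Y(x,y)=1_Y(x)1_Y(y)$. Put $\alpha_h(\lambda)=(\lambda_1-h)_++(\lambda_2-h)_+$.

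\begin{Lemma}\label{build}
For each $\lambda$ there are $\mu_\lambda$ elements $f\in\cP_{|\lambda|}^G$ such that $p^{\alpha_h(\lambda)}f\in\Gamma_h$ for all $h$, and whose components $f_{\lambda_1\lambda_2}$ are linearly independent modulo $p$.
\end{Lemma}

\begin{proof}
The simple module $L=E^{(1)}\otimes E^*$ contains the $G$-invariant vector $\iota=x^{(1)}\otimes x^*+y^{(1)}\otimes y^*$. The module $\St^{\otimes3}\subset\bar S(k^3)$ has the summand $T(3p-3,0)=T(2p-3,0)\otimes E^{(1)}$, and $T(2p-3,0)$ contains $E^*\otimes\delta$ \cite{don}. Hence $L\otimes\delta$ embeds in $\St^{\otimes3}$. The cokernel lies in $\mathcal E$ because $3p-3<p^2$.

Counting the orbits of $G$ on triples of points of the projective line gives $\dim(\St^{\otimes3})^G=5-3\cdot2+3-1=1$. The symbol of the function $g$ of Lemma~\ref{small} is $-\sum_\phi(\phi^{p-1})^{\otimes3}$, summed over the $p+1$ points $\phi$ of $E$. It is nonzero, as the coefficient of $x^{p-1}\otimes x^{p-1}\otimes y^{p-1}$ shows. We may thus identify it with $\iota$.

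Let $m=\lambda_1-\lambda_2$. We have embeddings
$$X_\lambda\subseteq L^{\otimes m}\otimes\delta^{\lambda_2}\subseteq\St^{\otimes3m}\otimes\delta^{\lambda_2-m}$$
with cokernels in $\mathcal E$. By Lemmas~\ref{ext} and \ref{lift}, every $\varphi\in\Hom_\GG(X_\lambda,\bar P)$ extends to the symbol of an admissible operator $\Phi:\cM(k^{3m})\to\cP$ of level $2(\lambda_2-m)$. Put $f=\Phi(g^{\otimes m})\in\cP^G_{|\lambda|}$. Lemma~\ref{small}(2) gives $p^if\in\Gamma_{\lambda_1-i}$ for $0\le i\le m$. Hence $p^{\alpha_h(\lambda)}f\in\Gamma_h$ for all $h$.

Modulo $p$ we have $f_{\lambda_1\lambda_2}=\varphi(\xi)$, where $\xi=(x^{(1)}\otimes x^*)^{\otimes m}\in X_\lambda$. The vector $\xi$ generates $X_\lambda$, since the $\GG$-orbit of $(x^{(1)},x^*)$ is dense in $\mathbb P^1\times\mathbb P^1$. So $\varphi\mapsto\varphi(\xi)$ is injective, and it remains to let $\varphi$ run through a basis.
\end{proof}

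We say that these elements have \emph{type} $\lambda$. The lemma shows that $\mu_\lambda=0$ unless $0\le\lambda_2\le\lambda_1\le n$.

\begin{Proposition}\label{Ppart}
The exponent polynomial of $\Gamma_c\cap\cP$ is $\sum_\lambda\mu_\lambda z^{\alpha_c(\lambda)}$.
\end{Proposition}

\begin{proof}
An element $f$ of type $\lambda$ lies in $\Gamma_{\lambda_1}$ and in $\cM_{|\lambda|}$, so
\begin{equation}\label{est}
\ord f_{ij}\ge\max\{0,\ i-\lambda_1,\ i+j-|\lambda|\}.
\end{equation}
In each level, ordering the types by $\lambda_1$ shows that the symbols of these elements are independent. So the elements span a direct summand of $\cP$. Its rank $\sum\mu_\lambda$ is at least $\dim\bar P^G\ge\rank\cP^G$ by \eqref{bnp}. Hence they form an $\cR$-basis of $\cP^G$.

Let $F=\sum a_ff\in\Gamma_c$. It suffices to show that $\ord a_f\ge\alpha_c(\lambda)$ for $f$ of type $\lambda$. Since $F\in\cM_{2c}$, we have $\ord a_f\ge(|\lambda|-2c)_+$. It remains to show that $h=\max_f(\lambda_1-\ord a_f)$ is at most $c$. Among the types attaining this maximum, choose $\lambda$ with $\lambda_2$ largest, and subject to this with $\lambda_1$ smallest. By \eqref{est}, a term $a_ff$ of another type, or one not attaining the maximum, contributes a multiple of $p^{\lambda_1-h+1}$ to $F_{\lambda_1\lambda_2}$. The remaining terms cannot cancel, by Lemma~\ref{build}. Thus $\lambda_1-h=\ord F_{\lambda_1\lambda_2}\ge\lambda_1-c$.
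\end{proof}

\section{The Action of $\mathfrak{gl}(2|1)$}

In this section and the next, $p$ is odd. Put $\psi=\bar S^pE=L(p-1,1)$ and $Z=L(p-2,1)$. In $\cV$ we have $\psi\otimes L(a,a')=L(p-1+a',a+1)$. In particular $\psi^2=\det^p$ and $Z=\psi\otimes E^*$. Since $\dim\psi=-1$ in $k$, the invertible object $\psi$ is odd. In the Grothendieck ring of $\cV$ we have $\kappa=1+[Z]+\delta$.

If $L$ is a simple object of $\cV$, then its projective cover over $kG$ has three Loewy layers $L$, $Z\otimes L$, $L$, the product being taken in $\cV$ \cite{gl}. Consequently $H^1(G,L)=k$ if $L=Z\otimes\delta^\ell$ for some $\ell$, and $H^1(G,L)=0$ otherwise. Note that $Z^*=Z\otimes\delta^{-1}$.

A \emph{triple} is an object $X$ of $\cV$ with morphisms $Q:Z^*\otimes X\to X$ and $\bar Q:Z\otimes X\to X$. Triples have duals and tensor products, defined by the Leibniz rule. We write $\ker Q$ for the largest subobject killed by $Q$, and similarly $\ker\bar Q$. We regard powers of $\det$ as triples with $Q=\bar Q=0$, and let $\Inv_\ell X$ be the space of morphisms of triples $\delta^\ell\to X$. Triples arise in two ways.

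First, let $\cX$ be $\cM(V)$, an admissible summand of it, or the dual of one, and let $X=\cX/\mm\cX$. The $kG$-module $\cX/\mm^2\cX$ is an extension of $X$ by $uX\oplus vX$. Fix generators of $H^1(G,Z^*)$ and $H^1(G,Z)$. They give natural isomorphisms
\begin{align*}
\Ext^1_{kG}(X_e,X_{e-1})&\cong\Hom_\cV(Z^*\otimes X_e,X_{e-1}),\\
\Ext^1_{kG}(X_e,X_{e+1})&\cong\Hom_\cV(Z\otimes X_e,X_{e+1}).
\end{align*}
So the extension classes make $X$ a triple. This construction respects tensor products, duals, and $\cR G$-maps whose reductions are $\GG$-maps. The symbol of an element of $\Gamma_\ell$ lifts to a $G$-invariant, so it defines an element of $\Inv_\ell\bar S(V)$.

Second, let $W=E\oplus k\theta$, with $\theta$ odd. By a \emph{supermodule} we mean a finite-dimensional $\GL(W)$-module $\XX=\bigoplus_i\XX^i$ that is tilting for $\GG$, where $i$ is the degree in $\theta$ and gives the parity. The odd elements $Q_e=e\partial_\theta$ ($e\in E$) and $\bar Q_\phi=\theta\partial_\phi$ ($\phi\in E^*$) of $\mathfrak{gl}(W)$ satisfy
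\begin{equation}\label{rel}
Q_e^2=\bar Q_\phi^2=0,\qquad Q_e\bar Q_\phi+\bar Q_\phi Q_e=e\otimes\phi+\phi(e)\,i\quad\text{on }\XX^i .
\end{equation}
Replacing $\theta$ by $\psi$ gives a symmetric tensor functor $\Theta\XX=\bigoplus_i\XX^i\otimes\psi^i$ from supermodules to triples.

The action map $\mathfrak{gl}(E)\otimes\psi\to\psi$ is zero in $\cV$, since $\psi$ is invertible and has degree $p$. So if $\XX$ has total degree $N$, the relations \eqref{rel} hold in $\cV$ for $\Theta\XX$, with the natural action of $\mathfrak{gl}(E)$ and with $i=N-\deg$. We say that such a triple has \emph{charge} $N\in k$. Every morphism in $\cV$ between triples of equal charge commutes with the even part of $\mathfrak{gl}(W)$. Hence the images under $\Theta$ of induced supermodules keep their universal property among triples of the same charge. By \eqref{rel}, the triple $\det^a$ has charge $a$ and no other.

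Let $C=\bigwedge^2W=\bigwedge^2E\oplus E\theta\oplus k\theta^2$. It is free of rank one over the exterior algebra on the $Q_e$, and also over that on the $\bar Q_\phi$. Therefore $\End_kC=C\otimes C^*$ is induced from the trivial module of the even subgroup, the generator being the projection $\pi_C$ onto $k\theta^2$. Call a supermodule \emph{thick} if it is a direct summand of $C\otimes\YY$ for some supermodule $\YY$. Duals of thick modules are thick. If $\XX$ is thick, then $\XX\to\XX\otimes C\otimes C^*$ splits. A bounded exact sequence of supermodules splits over the even subgroup, as its terms are tilting. It therefore becomes split when tensored with a thick module.

\begin{Lemma}\label{thick}
Let $\XX$ be thick of total degree $j(p-1)$, and let $X=\Theta\XX$.
\begin{enumerate}
\item $[X]=\kappa[\ker Q]$ and $[\ker\bar Q]=\delta[\ker Q]$. No nonzero summand of the triple $X$ has $Q=0$.
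\item $\dim\Inv_\ell X$ equals $\langle[X]/\kappa^2\rangle_{\ell-1}$ if $\ell\equiv j\pmod p$, and is zero otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Over either exterior algebra, $\XX$ is freely generated by a tilting $\GG$-submodule. This holds for $C\otimes\YY$ and passes to summands. Thus $X=(1\oplus Z^*\oplus\delta^{-1})\otimes X'$ with $\ker Q=\delta^{-1}\otimes X'$, and similarly for $\bar Q$. This gives (1).

The vanishing in (2) follows by comparing charges. For $0\le l\le p-2$ let $K_l=\bigwedge(E\theta^{-1})\otimes S^lE\,\theta^{-l}$ be the supermodule induced from $S^lE\,\theta^{-l}$, on which $\bar Q$ acts as zero. By \eqref{rel}, $\bar Q$ kills $Q_ee^{l-1}\in K_{l-1}$. So $e^l\mapsto Q_ee^{l-1}$ defines a map $K_l\to K_{l-1}$. These maps form the Koszul resolution of $k$ over an exterior algebra, and we get an exact sequence
$$0\to K'\to K_{p-2}\to\dots\to K_0\to k\to0,\qquad K'=\St\,\theta^{1-p}\oplus\psi\,\theta^{-p}.$$
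Here $\Theta K'=\psi^{1-p}$ is a power of $\det^p$. The dual sequence splits when tensored with $\XX$. Let $D$ be a power of $\det$ with the same charge as $X$. Taking morphisms of triples, and using the universal property of $K_l$, we obtain
\begin{multline*}
\dim\Hom(D,X)-\dim\Hom(D\psi^{1-p},X)\\
=\sum_{l=0}^{p-2}(-1)^l\dim\Hom_\cV(D\otimes S^lE\otimes\psi^{-l},\ker\bar Q).
\end{multline*}
The same sequence gives $1-\psi^{1-p}=\kappa^*\sum_l(-1)^l[S^lE]\psi^{-l}$, where $\kappa^*$ is the dual of $\kappa$. Now sum over $D=\delta^\ell\psi^{(1-p)m}$ with $m\ge0$. We find that $\dim\Inv_\ell X$ is the multiplicity of $\delta^\ell$ in $[\ker\bar Q]/\kappa=\delta[X]/\kappa^2$.
\end{proof}

We now compare the two constructions. Let $I_0=k$, and let $I_a=\bar S^aE\oplus\bar S^{a+p-1}E$ for $1\le a\le p-1$. Then $\bar SE=\bigoplus I_a$ as a triple. Let $\mathbf S_j$ be the direct sum of the $b_j$ supermodules $\bigotimes_{i=1}^nS^{a_i}W$ with $a_i\le p-1$ and $\sum a_i=j(p-1)$. Put $\Omega=S^{p-1}W$, so that $\Theta\Omega=\delta$.

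\begin{Lemma}\label{compare}
\begin{enumerate}
\item The generators of the two cohomology groups can be chosen so that $I_1=\Theta W$. Multiplication $I_1^{\otimes a}\to\bar SE$ then identifies $\Theta S^aW$ with $I_a$ for $a\le p-1$, and is zero in $\cV$ for $a\ge p$.
\item $W^{\otimes j(p-1)}$ is the direct sum of $\Omega^{\otimes j}$ and a thick module.
\item The triple of $\cM$ is $\bigoplus_j\Theta\mathbf S_j$. There are thick modules $\XX_j$ of total degree $j(p-1)$ such that $\Theta\mathbf S_j=(\delta^j)^{\oplus b_j}\oplus\Theta\XX_j$, $[\Theta\XX_j]=B_j$ and $\bar T\cong\bigoplus_j\Theta\XX_j$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We have $I_1=E\oplus\psi$. The two extensions are the modules $\cM_e(k)/p\cM_e(k)$ with $e\in\frac1{p-1}+\Zz$, for $e\gg0$ and for $e\ll0$. By Lemma~\ref{fourier} each is induced from a character of a Borel subgroup. So each has a free $kU$-summand, while $E\oplus\psi$ has none. Thus $Q$ and $\bar Q$ are nonzero. They lie in one-dimensional spaces, so we may scale them to agree with those of $\Theta W$.

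Multiplication is a symmetric morphism of triples. The space of $\GG$-maps $S^{a-1}E\otimes\psi\to\bar S^{a+p-1}E$ has dimension one by the Clebsch--Gordan formula. It contains an isomorphism of $\cV$, and multiplication is a nonzero element of it. So $\Theta S^aW\cong I_a$. Finally, in $\cV$ the object $I_{p-1}$ is the top degree of $\bar SE$, which is annihilated by $I_1$.

(2) In the semisimple algebra $kS_{p-1}$, the complement of the symmetrizing idempotent lies in the right ideal generated by the elements $1-(i,i+1)$. Hence the complement of $\Omega$ in $W^{\otimes(p-1)}$ is thick. Now take the $j^{\rm th}$ tensor power.

(3) The first assertion follows from (1). Each $\bigotimes S^{a_i}W$ is a summand of $W^{\otimes j(p-1)}$. By (2) and the Krull--Schmidt theorem, its image under $\Theta$ is the image of a thick module plus at most one copy of $\delta^j$. The triple of $\cO$ supplies $b_j$ copies of $\delta^j$, and the image of a thick module has no such summand by Lemma~\ref{thick}(1). The decompositions follow by cancellation. By its definition, $B_j+b_j\delta^j$ is the class of the sum of the $\bigotimes I_{a_i}$ with $\sum a_i=j(p-1)$.
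\end{proof}

Consequently $\dim\Inv_\ell\bar T=\nu_\ell$, and $\delta^\ell$ has multiplicity $\tau_\ell$ in the kernel of $Q$ on $\bar T$.

The next lemma is a weak first fundamental theorem for $\GL(2|1)$. For $p=3$ the first fundamental theorem is false, as was shown by Coulembier, Etingof, Kleshchev and Ostrik \cite{ceko}, and we treat that prime separately afterwards. Let $w:\delta=\Theta\Omega\to\Theta W^{\otimes(p-1)}$ be the inclusion.

\begin{Lemma}\label{fft}
Let $p\ge5$ and $N=c(p-1)$. Then $\Inv_c\Theta W^{\otimes N}=kS_N\,w^{\otimes c}$.
\end{Lemma}

\begin{proof}
Write $W^{\otimes N}=\Omega^{\otimes c}\oplus\XX$ with $\XX$ thick. Then $\YY=\Hom_k(\Omega^{\otimes c},\XX)$ is a thick summand of $\End_kW^{\otimes N}$, and an element $\eta$ of $\Inv_c\Theta\XX$ is a morphism $1\to\Theta\YY$. By thickness, $\eta$ factors through $\mathrm{id}_C:1\to\Theta\End_kC$. A morphism $\Theta\End_kC\to\Theta\YY$ is determined by the image of $\pi_C$, which is represented by a $\GG$-invariant $\xi\in\YY^0$. Fix $\Xi$ in the enveloping algebra of $\mathfrak{gl}(W)$ with $\Xi\pi_C=\mathrm{id}_C$. Then $\eta=\Theta(\Xi\xi)$. It suffices to show that the endomorphism $\Xi\xi$ of $W^{\otimes N}$ is a combination of permutations.

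Let $\pi\in\End_kW$ be the projection onto $k\theta$. By Schur--Weyl duality for $\GG$, $\xi$ is a combination of maps $\sigma(\pi^{\otimes m}\otimes1)\sigma'$ with $\sigma,\sigma'\in S_N$. So it is enough to show that $J_m=\Xi(\pi^{\otimes m})$ comes from $kS_m$. The partial supertrace sends $J_{m+1}$ to $-J_m$ and preserves the span of the permutations. We may therefore assume $m\equiv2\pmod p$.

Let $\varepsilon\in RS_m$ be the Jucys--Murphy idempotent for the residue sequence $0,-1,-2,\dots$ \cite{mur}. Its rank on a Specht module is the number of standard tableaux of that shape with this residue sequence. In characteristic zero, $W^{\otimes m}$ involves only shapes whose third row has length at most one, and the sign representation occurs $\dim\bigwedge^mW=4$ times \cite{br}. A tableau with our residue sequence can first leave the first column only by placing a multiple of $p$ in the box $(1,2)$. The next entry has residue $0$ and must go in the box $(2,2)$. The entry after that has residue $-1$, and it exists because $m\equiv2$. But the allowed boxes now have residues $1$ and $2$, and $p\ge5$. So the column is the only such tableau, and $\dim\varepsilon W^{\otimes m}=4$.

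It follows that $\varepsilon W^{\otimes m}$ is generated by $\theta^{\otimes m}$, and that its endomorphisms are scalars. Since $\pi^{\otimes m}=\varepsilon\pi^{\otimes m}\varepsilon$, we have $J_m=\varepsilon J_m\varepsilon\in k\varepsilon$.
\end{proof}

\begin{Proposition}\label{symbols}
The symbols of the elements of $\Gamma_c\cap\cT$ form a subspace of codimension $\epsilon$ in $\Inv_c\bar T$.
\end{Proposition}

\begin{proof}
Let $\Sigma_h$ be the image of $\Gamma_h$ in $\Inv_h\bar S(V)$. Since $\cO_{2c}\subseteq\Gamma_c$, the codimension we want is that of $\Sigma_c$ in $\Inv_c\bar S(V)$, a space of dimension $b_c+\nu_c$.

No $B_j$ has a constant term, so $\nu_1=0$ for every $n$. Hence $\Sigma_1=\Inv_1\bar S(V)$, and this space is spanned by the images of $w$ in the $b_1$ summands of $\Theta\mathbf S_1$. A subspace of codimension $c$ is an intersection of $c$ hyperplanes, so $\Sigma_c$ is spanned by the products of $c$ elements of $\Sigma_1$. By Lemma~\ref{compare}(1), $\Sigma_c$ is the sum of the images of $kS_Nw^{\otimes c}$ under the split projections of $\Theta W^{\otimes N}$ onto the $b_c$ summands of $\Theta\mathbf S_c$.

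If $p\ge5$, Lemma~\ref{fft} gives $\Sigma_c=\Inv_c\Theta\mathbf S_c$, which has dimension $b_c+\langle B_c/\kappa^2\rangle_{c-1}$.

If $p=3$, then $E$ and $\psi$ are both odd invertible objects, and $E\otimes\psi=\delta$. So $\Hom_\cV(\delta^c,\Theta\mathbf S_c)$ is the zero weight space of the $\SL_2$-module $\bigwedge^{2c}(k^2\otimes k^n)$, and $w$ corresponds to the determinant. By the first fundamental theorem for $\SL_2$ \cite{dcp}, $\Sigma_c$ is the space of invariants of this tilting module. Its dimension is $\binom nc^2-\binom n{c-1}\binom n{c+1}$.
\end{proof}

\section{The Semisimple Summand}

Let $\Nm=\sum_{g\in G}g$, and let $\cT^*=\Hom_\cR(\cT,\cR)$. The triples of $\cT$ and $\cT^*$ are both images of thick modules.

\begin{Lemma}\label{pencil}
Let $\cX$ be $\cT$ or $\cT^*$, and let $X=\cX/\mm\cX$. Then $\Nm\cX\subseteq\mm^2\cX$, and $\cX^G$ has a homogeneous $\cR$-basis with the following properties.
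\begin{enumerate}
\item Each basis element $f$ has an \emph{order} $i\in\{0,1,2\}$, of the same parity as its level, and $f\equiv\sum_{l=0}^iu^{i-l}v^ly_{f,l}$ modulo $\mm^{i+1}\cX$. The vectors $y_{f,l}\in X$, taken all together, are linearly independent.
\item The symbols of the basis elements of order $0$ and level $2\ell$ form a basis of $\Inv_\ell X$.
\item In each level the numbers of basis elements of orders $0$ and $2$ are equal.
\end{enumerate}
For $\cX=\cT$ there are $2\nu_\ell$ basis elements of level $2\ell$, and $\tau_\ell-\nu_\ell-\nu_{\ell+1}$ of level $2\ell+1$.
\end{Lemma}

\begin{proof}
Since $X$ is semisimple, the radical of $RG$ maps $\cX$ into $\mm\cX$. Modulo $p$, the element $\Nm$ lies in the square of the radical, because the projective cover of $k$ has three layers. Thus $\Nm\cX\subseteq\mm^2\cX$.

Let $P_1\to P_0\to R$ be a minimal projective presentation over $RG$, and put $\cY_i=\Hom_G(P_i,\cX)$. Then $\cY_0$ is an $\cR$-summand of $\cX$, and $\cX^G$ is the kernel of the induced map $\varphi:\cY_0\to\cY_1$. The modules $\cY_i$ are free, with reductions $Y_i=H^i(G,X)$. The map $\varphi$ vanishes modulo $\mm$, and its linear part is the connecting map $\bar\varphi=uQ+v\bar Q$.

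The space $Y_0$ lies in even levels and $Y_1$ in odd levels. The map $Q$ lowers the level by one and $\bar Q$ raises it by one. So $Y_0\oplus Y_1$ is a representation of a quiver of type $A$, and it is a direct sum of interval representations. Call an interval \emph{even} if both its ends are even. The even interval $[2\ell,2\ell+2i]$ contributes one generator $\sum_l\pm u^{i-l}v^ly_l$ to the kernel of $\bar\varphi$ over $k[u,v]$. This generator has degree $i$ and level $2\ell+i$. The other intervals contribute nothing. Hence
\begin{equation}\label{ranks}
\rank\cX^G\le\#\{\text{even intervals}\}\le\dim\ker(Q|Y_0).
\end{equation}
For $e\gg0$ the projective module $\cX_e/p\cX_e$ has the same composition factors as $X$. A projective module is determined by its composition factors, and $[X]=\kappa[\ker Q]$. So this module is the projective cover of $\ker Q$, and equality holds in \eqref{ranks}. The same applies to $\bar Q$. Therefore $\varphi$ and $\bar\varphi$ have the same rank, and every interval has two even ends or two odd ends.

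Next we show that $i\le2$. On $\cY_0$, the operator $\Nm/|G|$ is an idempotent matrix over the valuation ring of the $\mm$-adic order. Its rank is therefore preserved on passing to the residue field. So the quadratic part of $\Nm$ has rank equal to $\rank\cX^G$, and its columns span $\ker\bar\varphi$ over $k(u,v)$. These columns have degree $2$, so no generator of $\ker\bar\varphi$ has degree greater than $2$.

An interval with odd ends has torsion-free cokernel, and the cokernel of an even interval lies in degrees less than $i$. So the cokernel of $\bar\varphi$ has no torsion in degrees $\ge2$. Let $f\in\cY_0$ be a homogeneous lift of a generator of degree $i$. The leading form of $\varphi f$ has degree at least $i+2$. It lies in the span of the columns of $\bar\varphi$ over $k(u,v)$, because the ranks of $\varphi$ and $\bar\varphi$ agree. Hence it lies in the image of $\bar\varphi$, and it can be removed by altering $f$ modulo $\mm^{i+1}$. The process converges to an element of $\ker\varphi$. The leading forms of the elements so obtained are a basis of $\ker\bar\varphi$, so the elements are a basis of $\cX^G$. This proves (1) and (2).

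Let $n_i(e)$ be the number of basis elements of order $i$ and level $e$. Since $[\ker\bar Q]=\delta[\ker Q]$, as many intervals begin at $2\ell$ as end at $2\ell+2$. That is,
$$n_0(2\ell)+n_1(2\ell+1)+n_2(2\ell+2)=n_2(2\ell)+n_1(2\ell+1)+n_0(2\ell+2).$$
So $n_0-n_2$ is constant, and hence zero. For $\cX=\cT$ both sides equal $\tau_\ell$, and $n_0(2\ell)=\nu_\ell$.
\end{proof}

\begin{Lemma}\label{kernel}
The symbol map $\cT^G_{2c}\to\Inv_c\bar T$ is onto, and its kernel is $\Nm\cT_{2c}$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{pencil} the map is onto and kills norms. It remains to show that $\cT^G_{2c}/\Nm\cT_{2c}$ has length $\nu_c$.

Consider $|G|^{-1}$ times the natural pairing between $\cT^G$ and $(\cT^*)^G$. By Proposition~\ref{split}(3) it is integral and perfect over $\cR[u^{-1}]$ and over $\cR[v^{-1}]$. So it is perfect over their intersection $\cR$. Let $\{f^*\}$ be the basis of $(\cT^*)^G$ given by Lemma~\ref{pencil}, and let $\{f\}$ be the dual basis of $\cT^G$. Then $\Nm t=\sum f^*(t)f$ for $t\in\cT$. Property (1) and Nakayama's lemma give
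$$\Nm\cT=\bigoplus_f\mm^{i(f^*)}f,$$
where $i(f^*)$ is the order of $f^*$. In level $2c$, the module $\mm^{i(f^*)}f$ differs from $\cR f$ only if $f$ has level $2c$ and $i(f^*)=2$, and then the index is $p$. There are $2\nu_c$ elements $f$ of level $2c$. By (3), exactly half of them have $i(f^*)=2$.
\end{proof}

\begin{Lemma}\label{norms}
$\Nm\cT_{2c}\subseteq\Gamma_c$.
\end{Lemma}

\begin{proof}
The coinvariants of $\bar T$ are spanned by its summands $\delta^\ell$, all of which have even level. So $\Nm\cT$ is generated over $\cR$ by the norms of arbitrary lifts of these summands. Since $\bigoplus_h\Gamma_h$ is stable under $u^2$ and $v^2$, it suffices to find, for each such summand, a lift whose norm lies in $\Gamma_\ell$.

There is a surjection $\St\otimes\St\to\delta$, and $\St\otimes\St$ is a summand of $\bar S(k^2)$. By Lemma~\ref{lift}, the resulting map $\St\otimes\St\otimes\delta^{\ell-1}\to\delta^\ell\subseteq\bar T$ is the symbol of an admissible operator $\Phi:\cM(k^2)\to\cT$. So $\Phi t$ is a lift, for some $t\in\cM_2(k^2)$. By Lemma~\ref{small}(3) we have $\Nm t\in\Gamma_1(k^2)$, and therefore $\Nm\Phi t=\Phi\Nm t\in\Gamma_\ell$.
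\end{proof}

\begin{Proposition}\label{Tpart}
The exponent polynomial of $\Gamma_c\cap\cT$ is $P_\cT(z)$.
\end{Proposition}

\begin{proof}
A basis element of $\cT^G$ of level $e$ contributes $z^{(e-2c)_+}$ to the exponent polynomial of $\cT^G_{2c}$. By Lemmas~\ref{kernel} and \ref{norms}, $\Gamma_c\cap\cT$ is the full preimage in $\cT^G_{2c}$ of its space of symbols. By Proposition~\ref{symbols} this space has codimension $\epsilon$. So, after a change of basis among the elements of order $0$ and level $2c$, exactly $\epsilon$ of them have exponent $1$ instead of $0$.
\end{proof}

\section{The Proof of Theorem~\ref{main}}

Let $p$ again be arbitrary. By \eqref{Opart} and Propositions~\ref{Ppart} and \ref{Tpart}, the exponent polynomial of $\Gamma_c$ in $M^G$ is
\begin{equation}\label{total}
P(z)=\sum_\lambda\mu_\lambda z^{\alpha_c(\lambda)}+\sum_{j=0}^nb_jz^{2(j-c)_+}+P_\cT(z).
\end{equation}

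Let $H$ be the lattice of $R$-valued functions on $V$ that are invariant under $k^*$. Let $H_j$ be the span of the $\rho o_{\mathbf a}$ of level $j$. By Nakayama's lemma, $H=\bigoplus H_j$ and $\cF_e(V)=\bigoplus p^{(j-e)_+}H_j$ for $e\in\Zz$. Note that $H_0=R1_V$, that $H_n=R1_0$, and that $H_j$ lies in the span of the $1_Y$ with $\codim Y=j$. We write $\ord_j$ for the valuation of the component in $H_j$.

Put $(\sigma f)(x)=\sum_yf(x,y)$, and define $\partial=\sigma-p^r\rho:M^G\to H$. If $\dim Y=m$, then
\begin{equation}\label{del}
\partial e_Y=(p^m-p^r)1_Y,\qquad \partial g_Y=(p-p^r)1_Y+(p^m-p^{r+1})1_0 .
\end{equation}
An element $f\in M^G$ is a function of the span of $x$ and $y$. The equation $\partial f=0$ says that
$$\gb{r-1}1f(Y)=\sum_{Y\subset Y'\in\Ll_2}f(Y')\quad(Y\in\Ll_1),\qquad \gb r1f(0)=\sum_{Y\in\Ll_1}f(Y).$$
So restriction to independent pairs is an isomorphism $\ker\partial\to R^{\Ll_2}$. It maps $\Lambda=\sum_{Y\in\Ll_r}Re_Y$ onto the row lattice of $A_{r,2}$. We must therefore find the exponent polynomial of $\Lambda$ in $\ker\partial$.

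\begin{Lemma}\label{pure}
$\Lambda=\Gamma_c\cap\ker\partial$.
\end{Lemma}

\begin{proof}
We have $\Gamma_c=\Gamma^++\Gamma^-$, where
$$\Gamma^+=Rp^{2r}e_0+\sum_{\dim Y\ge r}Re_Y,\qquad
\Gamma^-=Re_V+\sum_{\dim Y\le r}Rp^{2(r-\dim Y)}e_Y .$$
By \eqref{id} with $s=r$, every element of $\Gamma^+$ is congruent modulo $\Lambda$ to a function supported on dependent pairs. So $\Gamma^+\cap\ker\partial=\Lambda$. In particular $\Gamma^+/\Lambda$ is torsion-free. The map $f\mapsto p^{-2r}\hat f$ interchanges the two kinds of lattice and replaces $r$ by $c$, so $\Gamma^-/\Lambda$ is torsion-free as well. As $\Lambda$ has finite index in $\ker\partial$ \cite{kan}, we get $\Gamma^-\cap\ker\partial=\Lambda$. It now suffices to prove that $\partial\Gamma^+\cap\partial\Gamma^-$ is contained in $H'=\partial(\Gamma^+\cap\Gamma^-)$.

By \eqref{del}, on $\partial\Gamma^-$ we have $\ord_0\ge r$, and $\ord_j\ge r+1$ for $j>0$. On $\partial\Gamma^+$ we have $\ord_n\ge2r$, and $\ord_j\ge r+1+j-c$ for $j<n$. The intersection therefore lies in
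$$p^rH_0+p^{2r}H_n+\sum_jp^{r+1+(j-c)_+}H_j .$$
The first two terms lie in $H'$, being spanned by $\partial e_V$ and $\partial(p^{2r}e_0)$.

Let $Y\in\Ll_r$. By \eqref{id} with $s=r-1$, we have $p^rg_Y\in\Gamma^-$. Choose $Y''\supset Y$ of dimension $r+2$. Then $pg_Y=\sum_{Y'}g_{Y'}-g_{Y''}$, summed over the subspaces $Y'$ strictly between $Y$ and $Y''$. So \eqref{id} with $s=r$ shows that $p^rg_Y\in\Gamma^+$. By \eqref{del}, $p^{r+1}1_Y\in H'$.

Finally let $Y_1$ have codimension $j$, and sum $1_Y$ over the $Y\in\Ll_r$ incident with $Y_1$. The result is a unit times $p^{(j-c)_+}1_{Y_1}$, modulo $p^rH_n$ if $j\le c$ and modulo $H_0$ if $j>c$. Hence $p^{r+1+(j-c)_+}H_j\subseteq H'$.
\end{proof}

For $a\ge0$ let $\Gamma(a)=p^{-a}\Gamma_c\cap M^G$. Call $j$ \emph{high} if $j>c$ and $a\le2(j-c)$. Put $t_j=\gamma_j-a$ if $j$ is high, and $t_j=1+(\gamma_j-a)_+$ otherwise.

\begin{Lemma}\label{image}
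If $0\le a\le2r$, then $\partial\Gamma(a)=\bigoplus_{j=0}^np^{t_j}H_j$.
\end{Lemma}

\begin{proof}
Let $Y$ have codimension $j$ and dimension $m$. We first show that $p^{t_j}1_Y\in\partial\Gamma(a)$. If $j$ is high, apply $\partial$ to $p^{2(j-c)-a}e_Y$. This includes the case $j=n$, where $t_n=2r-a$. If $j<n$, then $p^{\gamma_j}g_Y\in\Gamma_c$. For $m\ge2$ this follows from \eqref{id} with $s=\min\{r,m-1\}$, and for $m=1$ from $g_Y=e_Y+pe_0$. Apply $\partial$ to $p^{(\gamma_j-a)_+}g_Y$. The term in $1_0$ may be dropped, because $\gamma_j+\min\{m,r+1\}=2r$. This proves one inclusion.

For the other, note that $\Gamma(a)$ splits according to Proposition~\ref{split}. Its part in $\cO$ is spanned by the elements $p^{(2(j-c)-a)_+}o_{\mathbf a}$, and $\partial o_{\mathbf a}=(p^{n-j}-p^r)\rho o_{\mathbf a}$. The image of such an element has valuation $r$ if $j<c$, is zero if $j=c$, and has valuation $\max\{\gamma_j-a,n-j\}$ if $j>c$. In each case the valuation is at least $t_j$.

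Now let $f\in\Gamma(a)$ belong to $\cP\oplus\cT$. Let $U$ be the group of maps $(x,y)\mapsto(x,y+tx)$. By Proposition~\ref{split}(3), $f$ is a $U$-norm in $M$, so $\sigma f\in pH$. The opposite subgroup gives $\rho f\in pH$. Since $p^af\in\Gamma_c$, we also have
$$\ord_j\sigma f\ge r-a,\qquad \ord_j\rho f\ge j-c-a .$$
Moreover, for large $m$ the element $v^m(p^af)$ is a $U$-norm in $\cM_{2c-m}$. Hence $p^{m+a}\sigma f\in p\,\cF_{2c-m-n}(V)$, which gives
$$\ord_j\sigma f\ge r+1+j-c-a .$$
Together these bounds give $\ord_j\sigma f\ge1+(\gamma_j-a)_+\ge t_j$. They also give $\ord_j(p^r\rho f)\ge\max\{r+1,\,r+j-c-a\}$. This is at least $t_j$, because $t_j=r+j-c-a$ if $j$ is high, and $t_j\le r+1$ if it is not.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a polynomial $F=\sum f_\alpha z^\alpha$ put $L_a(F)=\sum f_\alpha(\alpha-a)_+$. The numbers $L_a(F)$, $a\ge0$, together with $F(1)$, determine $F$. Let $P_0=\sum m_\alpha z^\alpha$, and let $P$ be as in \eqref{total}. Then $L_a(P)$ is the length of $M^G/\Gamma(a)$. By Lemma~\ref{pure}, $L_a(P_0)$ is the length of $\ker\partial/(\Gamma(a)\cap\ker\partial)$. So $L_a(P-P_0)$ is the length of $\partial M^G/\partial\Gamma(a)$.

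If $f\in M^G$ and $x\ne0$, then $(\sigma f)(x)$ is divisible by $p$. Hence $\partial M^G\subseteq pH+H_n$. By Lemma~\ref{image} the right side is $\partial\Gamma(2r)$, so equality holds. The same lemma now shows that, for every $a\ge0$, the length of $\partial M^G/\partial\Gamma(a)$ is $L_a(P_1)$, where
$$P_1=z^{2r}+\sum_{j=0}^{n-1}b_j\big(z^{\gamma_j}+z^{2(j-c)_+}-z^{\beta_j}\big).$$
Also $P_1(1)=\rank H=P(1)-P_0(1)$. Therefore $P_0=P-P_1$, which is the formula of the theorem.
\end{proof}

\end{document}
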